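\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{convention}[theorem]{Convention}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\netg}{\operatorname{net g}}
\newcommand{\netb}{\operatorname{net b}}

\begin{document}

\title{A handle count for the genus 1 bridge number of satellite knots}
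\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a satellite knot, link, or spatial graph in $S^3$ or a lens space, with companion $K$ and wrapping number $\omega$. Taylor and Tomova proved that the genus 1 bridge numbers satisfy $\br_1(T)\geq\omega\br_1(K)$ unless $K$ is a torus knot, and they proved a similar inequality for lensed satellites. We give a short, self-contained proof of both inequalities. The companion torus is only put in general position. We keep a height function on the outside of the torus, replace it on the inside, and count handles. Schubert's inequality $\br_0(T)\geq\omega\br_0(K)$ follows from the same count.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\parskip 0pt \tableofcontents}

\section{Introduction}

Schubert \cite{Schubert} devised the bridge number $\br_0$ of a knot in $S^3$ as a tool for studying its companions. His central estimate is the following.

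\begin{theorem*}[Schubert]
A satellite knot $T\subset S^3$ with companion $K$ and wrapping number $\omega$ satisfies $\br_0(T)\geq \omega\br_0(K)$.
\end{theorem*}

Schultens \cite{Schultens} later found a short proof using Morse theory. Doll \cite{Doll} defined the bridge numbers $\br_g$, in which a Heegaard surface of genus $g$ takes the place of the bridge sphere.

Does Schubert's estimate survive the passage from spheres to tori? There are exceptions, since certain satellites of torus knots have $\br_1=1$ \cite{MS, Hayashi}. Taylor and Tomova \cite{TT} showed that torus knot companions account for all of them.

To state their result, let $M$ be $S^3$ or a lens space. Let $T$ be a knot, link, or spatial graph in the interior of a submanifold $V\subset M$ whose boundary $Q$ is an essential torus in $M\setminus T$. We call $T$ a \defn{satellite} if $V$ is a solid torus, and a \defn{lensed satellite} if $V$ is the connected sum of a solid torus and a lens space. In both cases, a \defn{meridian disc} is a compressing disc for $Q$ in $V$, and its boundary is a \defn{meridian}. The \defn{wrapping number} $\omega\geq 1$ is the least number of points in which a meridian disc meets $T$. The \defn{companion} $K$ is any simple closed curve in $Q$ that crosses a meridian once; all such curves are isotopic in $V$. A \defn{torus knot} is a knot isotopic into a Heegaard torus of $M$.

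\begin{theorem}[Main Theorem; Taylor--Tomova {\cite[Theorem 1.1]{TT}}]\label{main}
Let $M$ be $S^3$ or a lens space, and let $T\subset M$ be a knot, link, or spatial graph.
\begin{enumerate}
\item If $T$ is a satellite with wrapping number $\omega$ and its companion $K$ is not a torus knot, then
\[
\br_1(T)\geq \omega\br_1(K).
\]
\item If $T$ is a lensed satellite with wrapping number $\omega$ and companion $K$, then
\[
\br_1(T)\geq\omega(\br_1(K)-1).
\]
\end{enumerate}
\end{theorem}

This paper gives a short proof of Theorem \ref{main}. Apart from elementary Morse theory, it relies only on the Loop Theorem and the description of incompressible tori in Seifert fibered spaces. Both are confined to Lemma \ref{torus knot}. No result of \cite{TT} is used.

\begin{remark}
Our bridge numbers are those of \cite{TT}. Thus a knot has $\br_1=0$ exactly when it is a core of one side of a Heegaard torus, and all other torus knots have $\br_1=1$. Taylor and Tomova also ask that $V\setminus T$ be irreducible, which we will not need.
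\end{remark}

\subsection{Comparisons and Consequences}

The proofs of Schultens and of Taylor and Tomova both work by improving the intersection of $Q$ with the level surfaces. Schultens removes inessential saddles and nested saddles from $Q$ by isotopy. Taylor and Tomova thin a bridge surface, cancel matched pairs of annuli in $Q$, and analyze towers and spools in order to find a crushable handle. After crushing it, they apply additivity under connected sum. The proof below has none of these steps. It needs no separate treatment of wrapping number one, split links, or cut edges. It also yields Schubert's theorem (Corollary \ref{schubert}) and the version in \cite{TT} for tori that separate components of $T$ (Remark \ref{links}).

Several ingredients have precedents. The definition of an essential saddle is from \cite{Schultens}, as is the estimate that a bend of $V$ ending in two meridian discs accounts for $\omega$ bridges of $T$. Zupan \cite{Zupan} reads off the companion from the saddles of $Q$. Graphs recording the level sets of $V$ or its complement were used by Scharlemann and Schultens \cite{SS} and by Guo and Li \cite{GL} to study width. Scharlemann and Schultens, and later Li \cite{Li} for Heegaard genus, replace the \emph{outside} of $Q$ by a solid torus to compare a satellite with its pattern. We replace the inside.

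The net genus and net bridge number of Section \ref{notation} are handle versions of Taylor and Tomova's net invariants \cite{TT-Additive, TT}, and our marked 1- and 2-handles correspond to their ghost arcs. Proposition \ref{amalgamation} is likewise a handle version of a known fact; see \cite{HT} for genus 0 and \cite[Section 4.2]{TT} for genus 1. We prove it directly. What is new here is the refilling of Section \ref{sec:refilling}, applied to a torus that is merely in general position, together with the two counts of Section \ref{sec:counting}.

\subsection{Overview of the methods}

A bridge surface for $T$ of genus $g\leq 1$ with $2b$ punctures gives a height function on $M$. The essential level curves on $Q$ all have the same slope. If they are not meridians, then $K$ is a torus knot. If they are meridians, we replace $V$ by a solid torus in which every level curve bounds a horizontal disc. This gives a new height function, and hence a handle decomposition adapted to $K$. Its net genus $g'$ and net bridge number $\beta$ satisfy
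\[
g'\leq g\qquad\text{and}\qquad g'+\beta\leq g+b/\omega .
\]
The first inequality comes from counting generators of $\pi_1(V)$, and the second from counting components of the sublevel sets of $V$. Sorting the handles by index then produces a bridge surface for $K$. The sections are arranged as follows.

\begin{enumerate}
\item Section \ref{notation} defines bridge surfaces and handle decompositions.
\item Section \ref{sec:amalg} turns a handle decomposition of net genus at most 1 into a bridge surface. Satellites play no role in it.
\item Section \ref{sec:level} constructs the height function and disposes of the nonmeridional slopes.
\item Section \ref{sec:refilling} refills $Q$ and computes $g'$ and $\beta$.
\item Section \ref{sec:counting} gives the two counts.
\item Section \ref{sec:conclusion} deduces the Main Theorem, and Section \ref{sec:general} records where the bound on genus was used.
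\end{enumerate}

\section{Notation and Definitions}\label{notation}

\begin{convention}
Manifolds are smooth and orientable. Neither $S^3$ nor $S^1\times S^2$ counts as a lens space. A spatial graph is a finite embedded graph, possibly disconnected and possibly with circle components, so knots and links are included. The \defn{Reeb graph} of a Morse function is the quotient of its domain in which each component of each level set is collapsed to a point.
\end{convention}

\subsection{Bridge surfaces}

The following is the definition of \cite[Section 2.1]{TT} for closed manifolds, expressed with handles.

\begin{definition}\label{def:bridge}
Let $T$ be a spatial graph in a closed 3-manifold. A Heegaard surface $H$ transverse to $T$ is a \defn{bridge surface} for $T$ if each of its sides is obtained by attaching 1-handles to disjoint 0-handles so that:
\begin{itemize}
\item each 0-handle is disjoint from $T$ or meets it in the cone on finitely many boundary points, and
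\item each 1-handle is disjoint from $T$ or meets it in the core of the handle.
\end{itemize}
The points of $H\cap T$ are \defn{punctures}. The \defn{genus $g$ bridge number} $\br_g(T)$ is the least value of $|H\cap T|/2$ among bridge surfaces of genus $g$.
\end{definition}

\subsection{Handle decompositions}

\begin{definition}
Let $K$ be a knot in a closed connected 3-manifold $N$. A \defn{handle decomposition} $\mc H$ of $(N,K)$ builds $N$ by attaching handles one at a time, each followed by a collar of the new boundary. The knot is vertical in the collars, and each handle is plain or marked. A \defn{plain} handle is disjoint from $K$. A \defn{marked} handle meets $K$ in one arc, which is a diameter if the index is 0 or 3, the core if the index is 1, and the cocore if the index is 2. Two marked handles are \defn{neighbors} if they are consecutive along $K$.

Suppose there are $c_i$ handles of index $i$, of which $k_i$ are marked. The \defn{net genus} and \defn{net bridge number} of $\mc H$ are
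\[
\netg(\mc H)=1+c_1-c_0\qquad\text{and}\qquad \netb(\mc H)=k_0-k_1 .
\]
\end{definition}

We also regard $\mc H$ as a Morse function with one critical point at the center of each handle. Its restriction to $K$ has a minimum in each marked handle of even index and a maximum in each marked handle of odd index, and is strictly monotone in between. So neighbors have indices of opposite parity, and the even one is attached first. Since $\chi(N)=\chi(K)=0$, turning $\mc H$ upside down changes neither invariant.

We use three standard operations (compare \cite{Milnor}). The first two preserve both invariants.
\begin{enumerate}
\item[(H1)] \emph{Reordering.} A 0-handle may be attached first and a 3-handle last. A plain 1-handle may be moved ahead of any 2-handle. A marked 1-handle may be attached at any time after its neighbors. To move a 1-handle, shrink its feet and let them flow downward, along $K$ if it is marked and in general position if it is plain.
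\item[(H2)] \emph{Cancellation.} If a marked 1-handle directly follows a marked 0-handle and has exactly one foot on it, both may be deleted. Their union is a ball containing an unknotted arc, attached along a once-punctured disc.
\item[(H3)] \emph{Trading extrema for handles.} If a Morse function has a nondegenerate minimum on $K$ at a regular point of $N$, then passing it adds a boundary-parallel arc to a collar. This has the same effect as attaching a marked 0-handle and a plain 1-handle. Dually, such a maximum amounts to a plain 2-handle and a marked 3-handle.
\end{enumerate}

\section{Amalgamation}\label{sec:amalg}

The only obstacle to sorting the handles by index is a marked 1-handle with a marked 2-handle as a neighbor. In low net genus this obstacle can be removed.

\begin{proposition}\label{amalgamation}
Suppose that $H_1(N)$ is finite and that $\mc H$ is a handle decomposition of $(N,K)$ with $g=\netg(\mc H)\leq 1$. Then $K$ has a bridge surface of genus $g$ with $2\netb(\mc H)$ punctures.
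\end{proposition}

\begin{proof}
We may assume that $\mc H$ has the fewest handles among decompositions with the same two invariants. Its Reeb graph $R$ is a tree, because every closed surface in $N$ separates.

Call a 1-handle or 2-handle \defn{branching} if it gives a trivalent vertex of $R$. The feet of a branching 1-handle lie on different components of the level surface. As $R$ is a tree, they lie on different components of the sublevel set. A nonbranching 1-handle has both feet on one component of the level surface and raises its genus. Since $N$ is connected, exactly $c_0-1$ of the 1-handles are branching, and so exactly $g$ are not. Dually, exactly $g$ of the 2-handles are nonbranching.

If $g=1$, let $u$ be the nonbranching 1-handle and $v$ the nonbranching 2-handle. Start just above $u$ and follow a level component of positive genus upward. We can continue past every branching handle, and we cannot end at a 3-handle, so we reach $v$. Hence
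\begin{equation}\label{ascending}
\text{the embedded path in $R$ from $u$ to $v$ is ascending.}
\end{equation}

\textbf{Claim 1:} No marked branching handle is a neighbor of a 0-handle or a 3-handle.

Otherwise, after turning $\mc H$ upside down if necessary, a marked branching 1-handle $p$ is a neighbor of a 0-handle $q$. Let $N_1$ be the component containing $q$ of the sublevel set just below $p$. Exactly one foot of $p$ lies on $N_1$. Build the other components of that sublevel set first. Then, by (H1), attach $q$, then $p$, then the remaining handles of $N_1$. Now (H2) deletes $q$ and $p$, contrary to minimality.

\textbf{Claim 2:} No branching handle is marked.

Consider the projection $K\to R$. It is locally injective wherever the height is monotone. It is also locally injective at a marked branching handle, since $K$ arrives along one edge of $R$ and leaves along another. Call the centers of the remaining marked handles \defn{folds}. There is at least one fold, because a circle has no locally injective map to a tree.

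Suppose a branching handle is marked, and let $\alpha$ be the arc of $K$ between consecutive folds that passes through it. Then $\alpha$ embeds in the tree $R$, so its two ends are distinct. Every marked handle in the interior of $\alpha$ is branching, so by Claim 1 neither end is a 0-handle or a 3-handle. The ends are therefore $u$ and $v$. But $K$ has a maximum at the marked 1-handle $u$, so $\alpha$ leaves $u$ downward. This contradicts \eqref{ascending} and proves the claim.

Thus $u$ and $v$ are the only 1- and 2-handles that can be marked. They are not neighbors, because $v$ is attached after $u$. By (H1), we may sort all the handles by index. The boundary of the union of the 0- and 1-handles is then a bridge surface. It has genus $1+c_1-c_0$ and $2k_0-2k_1$ punctures.
\end{proof}

\section{Level Curves}\label{sec:level}

\begin{assumption}\label{standing}
From now on, $T\subset V\subset M$ is a satellite or lensed satellite with wrapping number $\omega$. The torus $Q=\partial V$ also bounds $E$, the closure of $M\setminus V$, and is incompressible in $E$. We set $\delta=0$ for a satellite and $\delta=1$ for a lensed satellite. Finally, $H$ is a bridge surface for $T$ of genus $g$ with $2b$ punctures.
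\end{assumption}

\subsection{The height function}

\begin{lemma}\label{height}
After a small isotopy of $Q$ in $M\setminus T$, there is a Morse function $h\colon M\to\R$ such that:
\begin{enumerate}
\item $1+c_1-c_0=g$, where $c_i$ is the number of critical points of index $i$;
\item $h^{-1}[-1,1]$ is a product neighborhood $H\times[-1,1]$ on which $h$ is the projection, and $T$ meets it in $2b$ vertical arcs;
\item $Q$ avoids the critical points of $h$, the function $f=h|_Q$ is Morse, and the critical points of $h$ and $f$ all have different heights, none equal to $\pm1$;
\item every level curve of $f$ that is essential in $Q$ lies in $H\times(-1,1)$.
\end{enumerate}
\end{lemma}

We call the $2b$ vertical arcs \defn{strands}.

\begin{proof}
On each side of $H$, extend the cores of the 1-handles of Definition \ref{def:bridge} radially to the centers of the 0-handles. Together with those centers they form a spine. The complement of the two spines is a product $H\times\R$, which $T$ meets in $(H\cap T)\times\R$. Make $Q$ transverse to the spines, and choose disjoint discs in $Q$ around the finitely many intersection points. After rescaling $\R$, the part of $Q$ outside $H\times(-1,1)$ lies in the interiors of these discs. This gives (2) and (4). Extend the projection over the lower handlebody using critical points of index 0 and 1, and over the upper one using critical points of index 2 and 3. This gives (1), and general position gives (3).
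\end{proof}

A saddle of $f$ is a \defn{merge} if two level curves become one as the height increases, and a \defn{split} if one becomes two. Tracking the number of level curves, and computing $\chi(Q)$, we get
\begin{align*}
\#\text{minima}+\#\text{splits}&=\#\text{maxima}+\#\text{merges},\\
\#\text{minima}+\#\text{maxima}&=\#\text{splits}+\#\text{merges}.
\end{align*}
Adding these gives
\begin{equation}\label{minmerge}
\#\text{minima}=\#\text{merges}.
\end{equation}
Up to homotopy, the Reeb graph $\Gamma$ of $f$ has a vertex for each minimum and an edge for each merge. So $\chi(\Gamma)=0$, and $\Gamma$ contains exactly one cycle $C$. A regular level curve is essential in the torus $Q$ if and only if it is nonseparating, that is, if and only if it projects into $C$. The essential level curves are disjoint and hence parallel.

A saddle is \defn{essential} if it is a local extremum of the height along $C$. At an essential merge, two essential curves become an inessential one. At an essential split, an inessential curve becomes two essential ones. These two kinds of saddle alternate around $C$, so
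\begin{equation}\label{alternate}
\#\text{essential splits}=\#\text{essential merges}.
\end{equation}
At any other saddle, either all three curves are inessential or there is one essential curve below and one above.

\subsection{A simple case}

\begin{lemma}\label{torus knot}
Suppose that $g\leq1$ and that the essential level curves are not meridians. Then $g=1$, $\delta=0$, and the companion is a torus knot.
\end{lemma}

\begin{proof}
An essential level curve $\gamma$ lies on a Heegaard surface of genus $g$, by Lemma \ref{height}. Push $\gamma$ slightly into $V$ and let $X$ be its exterior in $M$. Every meridian disc has nonzero algebraic intersection with $\gamma$, and $Q$ is incompressible in $E$. So $Q$ is incompressible in $X$, and $\pi_1(X)$ contains $\Z^2$ by the Loop Theorem.

If $\gamma$ bounded a disc in $M$, then $\pi_1(X)$ would be $\Z*\pi_1(M)$, which contains no $\Z^2$. Thus $g=1$, and $\gamma$ bounds a disc on neither side of the Heegaard torus. Both solid tori are then Seifert fibered with $\gamma$ as a regular fiber, so $X$ is Seifert fibered over a disc with at most two exceptional fibers.

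An incompressible torus in a Seifert fibered space with nonempty boundary is isotopic to a union of fibers \cite[Theorem VI.34]{Jaco}. In $X$, a torus that is a union of fibers either bounds a solid torus or is parallel to $\partial X$. Hence $Q$ is parallel to $\partial X$. In other words, $V$ is a solid torus whose core is the torus knot $\gamma$.
\end{proof}

\section{Refilling}\label{sec:refilling}

\begin{assumption}\label{meridional}
In this section and the next, the essential level curves are meridians. Thus every regular level curve of $f$ bounds a disc in $V$.
\end{assumption}

We place the companion $K$ on $Q$ so that it runs once around $C$. It passes through each essential saddle, with a maximum at a merge and a minimum at a split. It avoids the other critical points of $f$ and is monotone away from the essential saddles. It crosses each essential level curve once, so it is indeed a companion.

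\begin{definition}
A critical point of $f$ is \defn{inward} if $h$ increases as we enter $V$ there, and \defn{outward} otherwise. A \defn{birth} is an inward minimum of $f$ or an index 0 critical point of $h$ in $V$. A \defn{junction} is an inward merge of $f$ or an index 1 critical point of $h$ in $V$. We set
\begin{align*}
a&=\#\text{births}, & m&=\#\text{inward essential merges},\\
j&=\#\text{junctions}, & s&=\#\text{inward essential splits}.
\end{align*}
\end{definition}

\begin{example}
Suppose $V$ is a thin tube around a knot with $n$ bridges. The bottom of each lower bend of $V$ has an inward minimum, with an outward split just above it. Each upper bend has an inward merge and an outward maximum. So $a=j=m=n$ and $s=0$.
\end{example}

We now build a new filling of $Q$. Cut $Q$ along regular level curves into discs and pairs of pants, each containing one critical point of $f$. Identify each piece, preserving height, with the lateral boundary of a ball in $\R^3$ whose regular horizontal sections are discs. The ball is a solid cup for a minimum and a solid cap for a maximum. It is a solid pair of trousers for a saddle, upright for a merge and inverted for a split.

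Gluing these balls along horizontal discs produces a thickening $U$ of $\Gamma$. It is a solid torus with $\partial U=Q$, and $f$ extends to a function $z\colon U\to\R$ with no critical points. As we enter $U$, the function $z$ increases at minima and merges, and decreases at splits and maxima.

Let $M'=E\cup_Q U$. By Assumption \ref{meridional}, $U$ and $V$ have the same meridians. Therefore
\begin{equation}\label{sum}
(M,K)\cong(M',K)\ \text{ if }\delta=0,\qquad (M,K)\cong(M',K)\,\#\,L\ \text{ if }\delta=1,
\end{equation}
where $L$ is a lens space and the sum is taken away from $K$. In particular, $H_1(M')$ is finite.

\begin{proposition}\label{refill}
The pair $(M',K)$ has a handle decomposition $\mc H$ with
\[
\netg(\mc H)=g-j+a\qquad\text{and}\qquad\netb(\mc H)=m-s .
\]
\end{proposition}

\begin{proof}
Glue $h|_E$ to $z$. Near a critical point of $f$, in a suitable coordinate $r$ normal to $Q$, the resulting function is $f\pm r$ or $f\pm|r|$. Smooth the crease along $Q$, keeping the values on $Q$ and replacing $|r|$ by $r^2$ near $r=0$. Since $df\neq0$ elsewhere on $Q$, this gives a Morse function $h'$ on $M'$. Its critical points are those of $h$ in $E$, together with the points of $Q$ where $h'$ has the form $f\pm r^2$.

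The form $f+r^2$ occurs when the function increases into both $E$ and $U$, that is, at outward minima and outward merges. The form $f-r^2$ occurs at inward splits and inward maxima. So $h'$ behaves as follows at the critical points of $f$:
\[
\begin{array}{l|cccc}
 & \text{minimum} & \text{merge} & \text{split} & \text{maximum}\\ \hline
\text{inward} & \text{regular} & \text{regular} & \text{index }2 & \text{index }3\\
\text{outward} & \text{index }0 & \text{index }1 & \text{regular} & \text{regular}
\end{array}
\]

The extrema of $K$ are the essential saddles. At an outward essential merge, $K$ runs along the descending direction of an index 1 point, giving a marked 1-handle. Dually, an inward essential split gives a marked 2-handle. The remaining extrema are regular points of $h'$, and we trade them for handles by (H3). Each outward essential split contributes a marked 0-handle and a plain 1-handle. Each inward essential merge contributes a plain 2-handle and a marked 3-handle. All other handles are plain.

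For the resulting decomposition $\mc H$, equation \eqref{alternate} gives
\[
\netb(\mc H)=\#\text{outward essential splits}-\#\text{outward essential merges}=m-s .
\]
The trades do not affect net genus. Let $c_i(E)$ and $c_i(V)$ count the index $i$ critical points of $h$ in $E$ and in $V$. By the table, Lemma \ref{height}(1), and \eqref{minmerge},
\begin{align*}
\netg(\mc H)&=1+c_1(E)-c_0(E)+\#\text{outward merges}-\#\text{outward minima}\\
&=g-c_1(V)+c_0(V)-\#\text{inward merges}+\#\text{inward minima}\\
&=g-j+a.\qedhere
\end{align*}
\end{proof}

\section{Counting}\label{sec:counting}

We return to the original manifold $V$ and study its sublevel sets $V_t=V\cap h^{-1}(-\infty,t]$. We use the basic facts of Morse theory on a manifold with boundary; see for example \cite{Laudenbach}. Up to homotopy, $V_t$ gains an $i$-cell at each index $i$ critical point of $h$ in $V$ and at each inward index $i$ critical point of $f$. Its homotopy type does not change at outward points. So the 0-cells are the births, and the 1-cells are the junctions and the inward splits.

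The level surface $V\cap h^{-1}(t)$ gains a band at an inward saddle and is cut along an arc at an outward saddle. At a split, both ends of the band or arc lie on the same boundary curve. At an extremum of $f$, the level surface gains or loses a disc. In particular, only a junction can connect two components of $V_t$ or raise the genus of the level surface.

\begin{lemma}\label{genus count}
$j-a\geq\delta$.
\end{lemma}

\begin{proof}
Since $V$ is connected, exactly $a-1$ junctions connect different components of $V_t$. Their 1-cells form a spanning tree. So $\pi_1(V)$ has one generator for each of the other $j-a+1$ junctions and one for each inward split.

Just above an inward split, either of the two new level curves runs once over the new 1-cell and otherwise lies in the earlier sublevel set. That curve bounds a disc in $V$. The generator for the split is therefore a word in earlier generators. By induction on height, $\pi_1(V)$ is generated by $j-a+1$ elements. This group is nontrivial, and if $\delta=1$ it is the noncyclic group $\Z*\pi_1(L)$. Hence $j-a+1\geq1+\delta$.
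\end{proof}

\begin{lemma}\label{bridge count}
$a\leq (j-m)+s+b/\omega$.
\end{lemma}

\begin{proof}
Call a component $W$ of $V_t$ \defn{quiet} if, at every regular height $t'\leq t$, each component of $W\cap h^{-1}(t')$ is planar and has all its boundary curves inessential in $Q$. There are no quiet components when $t$ is very small. There are also none when $t$ is very large, because $Q$ has essential level curves. Each birth creates a quiet component, so the number of quiet components must drop by at least $a$ in total.

A quiet component is lost only if it is connected to another component, its level surface gains genus, or it acquires an essential level curve. The first two events happen at junctions, and the third at essential splits. Connecting two quiet components yields a quiet component, so the number never drops by more than one at a time. It does not drop at the $m$ junctions that are essential merges, since the components involved already contain essential curves. Therefore
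\[
a\leq (j-m)+s+k,
\]
where $k$ is the number of outward essential splits that occur on a quiet component. It remains to show that $k\leq b/\omega$.

Consider one of these $k$ splits. By Lemma \ref{height}(4), it lies in $H\times(-1,1)$. It cuts a planar level surface, all of whose boundary curves are inessential, along an arc with both ends on one boundary curve. Such an arc separates. So just above the split there are two planar level surfaces $P'$ and $P''$, each with exactly one essential boundary curve. Cap off the other boundary curves of $P'$, innermost first, with discs of $Q$ pushed slightly into $V$. The result is a meridian disc that meets $T$ only in $P'\cap T$. Thus $P'$ meets at least $\omega$ strands, and likewise $P''$. Assign these strands, at least $2\omega$ in all, to the split.

No strand is assigned to two splits. If one were, it would be a monotone arc in $V$ joining the surface $P'$ or $P''$ of the lower split to the quiet component on which the upper split occurs. That component would then contain an essential level curve, which is impossible. As there are $2b$ strands, $2\omega k\leq 2b$.
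\end{proof}

Proposition \ref{refill} and the two lemmas combine to give the following.

\begin{theorem}\label{net}
Under Assumptions \ref{standing} and \ref{meridional}, the pair $(M',K)$ has a handle decomposition whose net genus $g'$ and net bridge number $\beta$ satisfy
\[
g'\leq g-\delta\qquad\text{and}\qquad g'+\beta\leq g+b/\omega .
\]
\end{theorem}

\section{Concluding Arguments}\label{sec:conclusion}

\begin{proof}[Proof of the Main Theorem]
Choose a bridge torus $H$ for $T$ with $b=\br_1(T)$. Either $K$ is not a torus knot or $\delta=1$, so the essential level curves are meridians by Lemma \ref{torus knot}. By Theorem \ref{net} and Proposition \ref{amalgamation}, the knot $K\subset M'$ has a bridge surface of genus $g'\leq1-\delta$ with $2\beta$ punctures, where
\[
\beta\leq b/\omega+1-g'.
\]

Suppose $\delta=0$, so that $(M',K)\cong(M,K)$. If $g'=1$, then $\br_1(K)\leq\beta\leq b/\omega$. If $g'=0$, tube the bridge sphere along one bridge arc of $K$. This gives a bridge torus with two fewer punctures, so $\br_1(K)\leq\beta-1\leq b/\omega$.

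Suppose $\delta=1$, so that $g'=0$. By \eqref{sum}, the connected sum of the bridge sphere with a Heegaard torus of $L$ is a bridge torus for $K$ in $M$ with $2\beta$ punctures. Hence $\br_1(K)\leq\beta\leq b/\omega+1$.
\end{proof}

\begin{corollary}[Schubert's theorem]\label{schubert}
A satellite knot, link, or spatial graph $T\subset S^3$ with companion $K$ and wrapping number $\omega$ satisfies $\br_0(T)\geq\omega\br_0(K)$.
\end{corollary}

\begin{proof}
Take $g=0$ and $b=\br_0(T)$. The essential level curves are meridians by Lemma \ref{torus knot}. Theorem \ref{net} gives $g'=0$ and $\beta\leq b/\omega$, and Proposition \ref{amalgamation} gives $\br_0(K)\leq\beta$.
\end{proof}

\begin{remark}\label{links}
In \cite[Section 12]{TT}, the graph $T$ may also contain a link $T'\subset E$, with $Q$ still incompressible in $E$ and with $\omega$ the wrapping number of $T\cap V$. The conclusion is that either $K$ is a torus knot or $T'\cup K$ has a bridge torus $H'$ with
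\[
|H'\cap T'|+\omega|H'\cap K|\leq 2\br_1(T)+2\omega\delta .
\]
Our proof gives this after three adjustments.

First, in Lemma \ref{height}, define $h$ on the two handlebodies using their handles from Definition \ref{def:bridge}. Then $T'$ consists of vertical arcs and arcs in marked handles, and its net bridge number is $|H\cap T'|/2$. Refilling does not disturb these handles. Second, Lemma \ref{bridge count} uses only the strands in $V$, so $b$ may be replaced there by $|H\cap T\cap V|/2$. Third, Proposition \ref{amalgamation} and its proof apply to links, with $\netb$ recorded separately for each component.
\end{remark}

\section{Potential generalizations}\label{sec:general}

Theorem \ref{net} was proved for bridge surfaces of every genus. The hypothesis $g\leq1$ entered in only two places. In Lemma \ref{torus knot}, it identified the companions that admit nonmeridional level curves. In Proposition \ref{amalgamation}, it ensured that there is at most one nonbranching handle of each index. To treat $\br_g$ for $g\geq2$ by this method, one would have to understand the nonmeridional slopes, and also the cost of sorting handles when marked 1-handles and 2-handles are neighbors. We make no claim about either question.

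\end{document}
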